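\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cantor}{{{}^\omega 2}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{The Power Set of $\omega_1$ Is J\'onsson under Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $X$ is J\'onsson if each function from the finite injective tuples of $X$ into $X$ omits a value on the tuples from some subset in bijection with $X$. Assume $\mathsf{ZF+AD^+}$. It will be shown that $\PP(\omega_1)$ and $[\omega_1]^{<\omega_1}$ are J\'onsson, and that $\PP(\omega_1)$ satisfies Ramsey's theorem for pairs, even with a continuum of colors.

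These results come from a dual Ramsey theorem for $\omega_1$. Suppose a real is assigned to each partition of $\omega_1$ into finitely many pieces. Then there is a partition of $\omega_1$ into $\omega_1$ many pieces such that the real assigned to a finite coarsening depends only on its number of pieces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $X\approx Y$ when the sets $X$ and $Y$ are in bijection, and let $[X]^{<\omega}_=$ be the set of finite injective tuples from $X$. The set $X$ has the \emph{J\'onsson property} if each $f:[X]^{<\omega}_=\to X$ admits a $Y\subseteq X$ with $Y\approx X$ and $f[[Y]^{<\omega}_=]\neq X$.

Under determinacy this property is understood for the wellorderable sets of size below $\Theta$. Kleinberg \cite{Kleinberg} established it for $\omega_n$, $1\leq n<\omega$. Jackson, Ketchersid, Schlutzenberg, and Woodin \cite{JKSW} established it for all uncountable cardinals below $\Theta$ in $L(\bbR)$, and they asked about sets which cannot be wellordered. Holshouser and Jackson proved that $\bbR$, $\bbR\sqcup\omega_1$, and $\bbR\times\kappa$ for $\kappa<\Theta$ are J\'onsson (see \cite{Holshouser} and \cite{ChanOD}). Chan and Meehan \cite{CM} showed that $\cantor/E_0$ is not: the relative position of three $E_0$-classes can be used to code an arbitrary value inside every large subset. Chan and Jackson \cite{CJ} discussed the problem for the sets below $[\omega_1]^{<\omega_1}$, and Chan, Jackson, and Trang \cite{CJT} proved that $[\omega_1]^\omega$ is J\'onsson. The larger sets $[\omega_1]^{<\omega_1}$ and $\PP(\omega_1)$ appear to have remained untreated. This paper settles both.

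\medskip
\noindent\textbf{Theorem \ref{jonsson}.} $(\mathsf{ZF+AD^+})$ $\PP(\omega_1)$ and $[\omega_1]^{<\omega_1}$ have the J\'onsson property.

\medskip
\noindent\textbf{Theorem \ref{pairs}.} $(\mathsf{ZF+AD^+})$ Every coloring of the two-element subsets of $\PP(\omega_1)$ by reals has a homogeneous set in bijection with $\PP(\omega_1)$.
\medskip

The hypothesis holds, in particular, under $\mathsf{ZF+AD}+V=L(\bbR)$.

A tuple of subsets of $\omega_1$ cuts $\omega_1$ into finitely many pieces. The difficulty is to hide all the information carried by the way these pieces interleave. So the natural statement to prove concerns partitions. A surjection $v$ from $\omega_1$ onto an ordinal is \emph{rigid} if $\min v^{-1}[\{\xi\}]$ increases with $\xi$. Rigid surjections correspond to partitions, and the coarsenings of $\rho$ are the maps $v\circ\rho$. The main result is the following.

\medskip
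\noindent\textbf{Theorem \ref{dual}.} $(\mathsf{ZF+AD^+})$ Let $f_k:{}^{\omega_1}k\to\cantor$ for $1\leq k<\omega$. There is a rigid surjection $\rho:\omega_1\to\omega_1$ such that, for each $k$, the real $f_k(v\circ\rho)$ is the same for all rigid surjections $v:\omega_1\to k$.
\medskip

For $\omega$ in place of $\omega_1$, a single $k$, and finitely many colors, this is the dual Ramsey theorem. It was proved for Borel colorings by Carlson and Simpson \cite{CS} and for colorings with the Baire property by Pr\"omel and Voigt \cite{PV}. Kawach and Todorcevic \cite{KT} have a version for countable ordinals. On a countable set a continuum of colors is impossible, since a partition can be colored by itself. Theorem \ref{pairs} and Theorem \ref{finite} below are the counterparts for $\PP(\omega_1)$ of the theorems of Galvin and Blass \cite{Blass} for $\PP(\omega)$.

The partition $\rho$ is a composition of two maps. The first sorts the values of a countable family of functions on a club according to their uniform cofinality. It will be shown that this map hides any finite partition which has a uniform description, called a scheme. A scheme can tell the pieces apart only by referring to the first few of its variables, and it must treat all variables alike. The second map is explicit and does not depend on the coloring. It rewrites an arbitrary finite partition as one described by a scheme.

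The first half of the argument adapts known methods. Lemma \ref{club} is a variant of the results on supercompactness measures of Harrington and Kechris \cite{HK} and Woodin \cite{Woodin}. Lemma \ref{kunen} is a form of Kunen's analysis of the measures on $\omega_\omega$ (see \cite{Solovay} and \cite{Jackson}). Both are proved here in the form needed. Schemes are a special kind of Girard's dilators \cite{Girard}, and the ultrapowers used below also underlie Martin's measurable dilator (see \cite{Jeon}). The words in the second half are transfinite relatives of Zimin words.

The sections are arranged as follows.

Section \ref{basic} collects the consequences of determinacy that are used.

Sections \ref{sec club} and \ref{sec kunen} study colorings and functions on the ultrapowers of $\omega_1$.

Section \ref{sec schemes} introduces schemes and produces the first map.

Sections \ref{sec words} and \ref{sec present} produce the second map.

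Section \ref{sec main} proves the three theorems above, and Section \ref{conclusion} lists some questions.

\section{Basic Information}\label{basic}

Until Section \ref{sec main}, the background theory is $\mathsf{ZF+DC+AD^+}$. See \cite{Larson} for $\mathsf{AD}^+$. Increasing always means strictly increasing, and $0$ is not a limit ordinal.

\begin{definition}
For a set $C$ of ordinals, $[C]^n$ is the set of increasing tuples $\bar\eta=(\eta_0,\dots,\eta_{n-1})$ from $C$. Tuples are identified with their ranges. A statement holds for \emph{almost all} $\bar\eta$ if it holds on $[C]^n$ for some club $C\subseteq\omega_1$.

$U_n$ is the set of classes $[h]$ of functions $h:[\omega_1]^n\to\omega_1$ under equality almost everywhere, ordered by comparison almost everywhere. $U$ is the disjoint union of the $U_n$. Functions $t:\omega_1^r\to\omega_1$ act pointwise on each $U_n$. An increasing $\pi:n\to n'$ induces the \emph{shift} $U_n\to U_{n'}$ sending $[h]$ to the class of $\bar\eta\mapsto h(\eta_{\pi(0)},\dots,\eta_{\pi(n-1)})$.
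\end{definition}

\begin{definition}
Let $h:[\omega_1]^n\to\omega_1$ and $i<n$. Then $h$ and $[h]$ have \emph{type $i$} if there is a function $h'$ such that for almost all $\bar\eta$, the ordinal $h(\bar\eta)$ is a limit and $(h'(\bar\eta,\alpha):\alpha<\eta_i)$ is a nondecreasing cofinal sequence in it. They have \emph{type $*$} if this holds with $\omega$ in place of $\eta_i$, or if $h(\bar\eta)$ is almost never a limit.
\end{definition}

\begin{definition}
Let $\Lambda$ be a wellordering of type $\omega_1$. A function $g:\Lambda\to\omega_1$ is \emph{correct} if $g(q)>\sup_{q'<q}g(q')$ for all $q$, and there are functions $(g_i:i<\omega)$ such that $(g_i(q):i<\omega)$ is increasing and cofinal in $g(q)$ for all $q$. A statement holds for \emph{almost all} $g$ if it holds for all correct $g$ into some club.
\end{definition}

\begin{fact}\label{AD facts}
(Solovay, Martin, Kunen; see \cite{Jackson} and \cite{ChanIntro}.)
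\begin{enumerate}
\item Every real has a sharp, and each subset of $\omega_1$ is constructible from a real. All sets of reals have the Baire property, and wellordered unions of meager sets are meager.
\item The sets containing almost all $\bar\eta\in[\omega_1]^n$ form a countably complete ultrafilter. If $h(\bar\eta)<\eta_i$ almost everywhere, then $h$ agrees almost everywhere with a function of $\eta_0,\dots,\eta_{i-1}$. The set $U_n$ is wellordered and has size $\omega_{n+1}$.
\item Each element of $U$ has exactly one type.
\item For each $b:\omega_1\to\omega_1$ there is a $T:\omega_1^2\to\omega_1$ such that $b(\alpha)\subseteq\{T(\alpha,\beta):\beta<\alpha\}$ for almost all $\alpha$.
\item (Strong partition property) The sets containing almost all correct $g:\Lambda\to\omega_1$ form a countably complete ultrafilter.
\end{enumerate}
\end{fact}

Item (3) is the usual classification of uniform cofinalities. The shift by $\pi$ sends type $i$ to type $\pi(i)$ and type $*$ to type $*$. By (2) and (3), if $h$ has type $i$, then $h(\bar\eta)\geq\eta_i$ almost everywhere.

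\begin{fact}\label{HK fact}
(Harrington-Kechris \cite{HK}) There is a countably complete normal fine ultrafilter on the set of countable subsets of $\omega_\omega$.
\end{fact}

\begin{fact}\label{basis}
(Woodin; see \cite{ST} and \cite{Larson}.) Every true $\Sigma^2_1$ statement with a real parameter has a witness which is Suslin and co-Suslin.
\end{fact}

\section{Invariant Colorings Are Constant on Closed Sets}\label{sec club}

\begin{definition}
Regard $U$ as a relational structure whose relations are the sets $U_n$, their orderings, the graphs of the shifts, and the sets of elements of each type. A function $c$ on the countably infinite subsets of $U$ is \emph{invariant} if $c(\sigma)$ depends only on the isomorphism type of the substructure $\sigma$.
\end{definition}

\begin{lemma}\label{club}
Let $c$ be an invariant function into $\cantor$. There is a countable set $\mathcal F$ of finitary functions on $U$ such that $c$ is constant on the countably infinite sets closed under $\mathcal F$.
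\end{lemma}

\begin{proof}
Treating the bits separately, assume $c$ maps into $2$. For $s\in{}^\omega U$, let $x(s)\in\cantor$ code the atomic diagram of $s$, including equality. Each bit of $x(s)$ depends on a finite part of $s$. By invariance there is an $A\subseteq\cantor$ such that, whenever $s$ has infinite range, $x(s)\in A$ if and only if $c(\mathrm{ran}(s))=1$. By the Moschovakis coding lemma, the structure $U$ and countable families of functions on it are coded by reals. So the existence of a counterexample is a $\Sigma^2_1$ statement with a real parameter. By Fact \ref{basis}, it suffices to treat the case where $A$ is Suslin and co-Suslin.

Let $\mu$ be a measure on the countable subsets of $U$ given by Fact \ref{HK fact}. By symmetry, assume $c(\sigma)=1$ for $\mu$-almost all $\sigma$. Let $T$ be a tree projecting to $A$. For $\sigma$ with $c(\sigma)=1$, consider the following game. In round $n$, player 1 plays an element of $\sigma$, and player 2 plays a finite sequence from $\sigma$ and an ordinal $\alpha_n$. The elements played form a sequence $s\in{}^\omega\sigma$. Player 2 wins if $(x(s),(\alpha_n:n<\omega))$ is a branch of $T$.

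Comeager many $s\in{}^\omega\sigma$ are onto $\sigma$. For these, let $(\alpha_n(s):n<\omega)$ be the leftmost branch of $T$ over $x(s)$. By Fact \ref{AD facts}(1), for each $n$ there are densely many finite sequences on whose neighborhood $\alpha_n(s)$ is constant off a meager set. Choose dense open sets $O_n$ whose intersection consists of surjections and avoids all of these countably many meager sets. Player 2 wins by extending, in round $n$, to such a finite sequence whose neighborhood lies in $O_n$, and playing the constant value. The game is closed for player 2 and the moves are wellordered. So there is a canonical winning strategy $\tau_\sigma$: always make the least move to a winning position.

For each finite sequence $\bar a$ of moves of player 1, normality shows that the finite sequence in the response of $\tau_\sigma$ to $\bar a$ has the same value $F(\bar a)$ for $\mu$-almost all $\sigma$. Let $\mathcal F$ consist of the coordinates of $F$, extended to total functions. Suppose $\sigma'$ is countably infinite and closed under $\mathcal F$. Let player 1 enumerate $\sigma'$ and let player 2 answer by $F$. The resulting $s$ has range $\sigma'$. By countable completeness, this play agrees with a single $\tau_\sigma$, which supplies a branch of $T$ over $x(s)$. Hence $c(\sigma')=1$.
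\end{proof}

\section{The Structure of Functions on the Ultrapowers}\label{sec kunen}

\begin{definition}
A \emph{template} consists of finitely many symbols $s$, each with an arity $n_s$, and a wellordering of type $\omega_1$ of the set $\Lambda$ of \emph{instances} $s(\bar\zeta)$, where $\bar\zeta\in[\omega_1]^{n_s}$. The comparison of $s(\bar\zeta)$ with $s'(\bar\zeta')$ must depend only on $s$, $s'$, and the relative order of the entries of $\bar\zeta$ and $\bar\zeta'$. These entries are called \emph{variables}.
\end{definition}

There are countably many templates up to isomorphism. An increasing $\pi:\omega_1\to\omega_1$ acts on $\Lambda$ through the variables and preserves the order. Raising a variable raises the instance, for otherwise there would be an infinite descending sequence.

\begin{definition}
The \emph{pattern} of $s(\bar\zeta)$ over $\bar\eta\in[\omega_1]^n$ consists of $s$ and the relative order of the entries of $\bar\zeta$ and $\bar\eta$. For a set $K$ of patterns, $K(\bar\eta)$ is the set of instances whose pattern over $\bar\eta$ belongs to $K$. Call $K$ an \emph{$n$-cut} if $K(\bar\eta)$ is a countable initial segment of $\Lambda$ whenever $\bar\eta$ consists of limit ordinals. There are finitely many $n$-cuts. For correct $g:\Lambda\to\omega_1$, let $g[K]\in U_n$ be the class of
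$$\bar\eta\mapsto\sup\{g(q):q\in K(\bar\eta)\}.$$
Write $g\sim g'$ if $g(s(\bar\zeta))=g'(s(\bar\zeta))$ for each $s$ and almost all $\bar\zeta$.
\end{definition}

If $K$ is a cut, no member of $K(\bar\eta)$ has a variable above all of $\bar\eta$. So if $\bar\eta$ consists of limit points of a club $E$, each member of $K(\bar\eta)$ can be raised to a member with all variables in $E$. In particular, $g\sim g'$ implies $g[K]=g'[K]$.

\begin{lemma}\label{kunen}
Let $\Lambda$ be a template and let $\Phi$ be a $\sim$-invariant map from the correct functions on $\Lambda$ into $U$. There are $n$, nonempty $n$-cuts $K_1,\dots,K_r$, and $t:\omega_1^r\to\omega_1$ such that $\Phi(g)=t(g[K_1],\dots,g[K_r])\in U_n$ for almost all $g$.
\end{lemma}

\begin{proof}
By countable completeness, assume that $\Phi$ maps into one $U_n$. Let $g$ be correct and $\Phi(g)=[h]$. There is a club $E$ such that, for $\bar\eta$ and $\bar\zeta$ from $E$, the truth of $g(s(\bar\zeta))\leq h(\bar\eta)$ depends only on the pattern of $s(\bar\zeta)$ over $\bar\eta$. The patterns for which it is true form an $n$-cut, which does not depend on $h$ or $E$. For almost all $g$ this is the same cut $K$, which will be called the cut of $\Phi$. By the remark before the lemma,
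\begin{equation}\label{lower}
g[K]\leq\Phi(g)\quad\text{for almost all }g.
\end{equation}

The first claim is that there is a $b:\omega_1\to\omega_1$ with $\Phi(g)<b(g[K])$ for almost all $g$.

Let $q(\bar\eta)=\min(\Lambda\setminus K(\bar\eta))$. Call $(g^-,g)$ a correct pair if listing $g^-(q)$ just before $g(q)$, for each $q$, gives a correct function on $\Lambda$ with each point doubled. Color such a pair $1$ if $\Phi(g)$ is less than the class of $\bar\eta\mapsto g^-(q(\bar\eta))$, and $0$ otherwise. Let $C$ be a homogeneous club. Let $b(\alpha)$ be the supremum of the first $\omega$ elements of $C$ above $\alpha$, and let $C'$ be the club of limit ordinals closed under $b$.

To find the homogeneous color, take a correct $g$ into $C'$ whose cut is $K$, with $h$ and $E$ as above and with cofinal sequences $(g_i)$. For each $\bar\eta$, take the least $q$ with $h(\bar\eta)<g(q)$ and then the least $i$ with $h(\bar\eta)<g_i(q)$. After shrinking $E$, this $i$ is constant on $[E]^n$. Put
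$$\beta(q)=\max\Big\{g_i(q),\ \sup_{q'<q}g(q')\Big\}<g(q).$$
Then for $\bar\eta\in[E]^n$ and all $q$, $h(\bar\eta)<g(q)$ implies $h(\bar\eta)\leq\beta(q)$. Let $\pi$ enumerate $E$, and set $g'(q)=g(\pi q)$ and $g^-(q)=b(\beta(\pi q))$. The pair $(g^-,g')$ is correct and maps into $C$, and $g'\sim g$. If $\pi$ fixes the entries of $\bar\eta$, then $\pi q(\bar\eta)$ has its variables in $E$ and its pattern over $\bar\eta$ is not in $K$. Hence $h(\bar\eta)<g(\pi q(\bar\eta))$, and so $h(\bar\eta)<g^-(q(\bar\eta))$. The homogeneous color is therefore $1$.

Now let $g$ be any correct function into $C'$, and put $g^-(q)=b(\sup_{q'<q}g(q'))$. The pair $(g^-,g)$ is correct and maps into $C$. That it has color $1$ says that $\Phi(g)<b(g[K])$. The claim is proved.

The lemma follows by induction on the size of $K$. If $K$ is empty, then $\Phi(g)$ is almost always the class of a constant below $b(0)$, so $\Phi$ is almost everywhere constant. Otherwise take $T$ for $b$ from Fact \ref{AD facts}(4). For almost all $g$ there is a least $\Phi'(g)<g[K]$ in $U_n$ such that
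$$\Phi(g)=T(g[K],\Phi'(g)).$$
Let $\Phi'(g)=0$ when there is none. The map $\Phi'$ is $\sim$-invariant. By (\ref{lower}) for $\Phi$, the cut of $\Phi'$ is contained in $K$. By (\ref{lower}) for $\Phi'$, it is not $K$. So the induction hypothesis applies to $\Phi'$.
\end{proof}

\section{The Structure of Schemes}\label{sec schemes}

\begin{definition}
A \emph{word} is a function from an ordinal into $\omega_1$. Its values are called letters.

A \emph{marked word} is a wellordered set $w$ of \emph{positions}, together with a mark for each position. A position $p$ is a finite expression formed by tupling from natural numbers and \emph{variables}, which are formal copies of the countable ordinals. Its \emph{support} $\supp(p)$ is the set of variables occurring in it. The mark of $p$ is either a member of $\supp(p)$ or $*$. In the second case $p$ is \emph{blank}.

For a set $X$ of variables, let $w\res X=\{p\in w:\supp(p)\subseteq X\}$. For $\ell:\omega_1\to\omega$, the \emph{value} $\ell[w]$ is the word obtained by writing $\ell(\eta)$ at each position with mark $\eta$, and $0$ at each blank position.
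\end{definition}

\begin{definition}
Let $X\subseteq X'$ be wellordered sets and $a\in X$. The inclusion \emph{jumps at} $a$ if some element of $X'$ is less than $a$ and greater than every element of $X$ below $a$.
\end{definition}

\begin{definition}
A \emph{scheme} is a marked word $D$ of order type $\omega_1$ with the following properties.

\noindent(S1) For each increasing $\pi:\omega_1\to\omega_1$ and each expression $p$, $p\in D$ if and only if $\pi p\in D$. Moreover, $\pi$ preserves the order of $D$ and commutes with taking marks.

\noindent(S2) For finite sets of variables $X\subseteq X'$ and $p\in D\res X$, the inclusion $D\res X\subseteq D\res X'$ jumps at $p$ if and only if the mark of $p$ is a variable at which $X\subseteq X'$ jumps.

\noindent(S3) The first position is blank, and each nonblank position is immediately followed by a blank position with the same support.
\end{definition}

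Positions of a scheme $D$ will be identified with countable ordinals according to their order. For $d\in D\res n$ and $\bar\eta\in[\omega_1]^n$, let $d(\bar\eta)$ be the result of substituting $\eta_i$ for the variable $i$. If $\supp(d)=n$, call $d$ a \emph{shape}. There are countably many shapes. Any two increasing tuples of the same length can be sent to a common tuple by increasing maps on $\omega_1$. So by (S1), any finitely many shapes, one of which has positive arity, form a template. A \emph{blank template} of $D$ is one formed by blank shapes. These exist by (S3).

\begin{lemma}\label{sups}
Let $D$ be a scheme, $\Lambda$ a blank template of $D$, and $K$ a nonempty $n$-cut of $\Lambda$. Let $\bar\eta$ consist of limit ordinals, and let $p$ be the supremum of $K(\bar\eta)$ in $D$. Then $\supp(p)\subseteq\bar\eta$, and either $p\in K(\bar\eta)$ or $p$ is nonblank.
\end{lemma}

\begin{proof}
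Let $X=\bar\eta\cup\supp(p)$. Call a member of $K(\bar\eta)$ high if each of its variables outside $\bar\eta$ is greater than all elements of $X$ in the same interval of $\omega_1\setminus\bar\eta$. Each member of $K(\bar\eta)$ can be raised to a high one. High members with the same pattern over $\bar\eta$ compare in the same way with each element of $D\res X$. Choose one high member for each pattern in $K$, and let $q$ be the largest of them. Then $q\leq p$, and $q$ is greater than every element of $D\res X$ below $p$.

If $q=p$, then $p$ is high, so $\supp(p)\subseteq\bar\eta$. Suppose $q<p$. Then $D\res X\subseteq D\res(X\cup\supp(q))$ jumps at $p$. The inclusion $X\subseteq X\cup\supp(q)$ jumps only at members of $\bar\eta$, so the mark of $p$ belongs to $\bar\eta$ by (S2).

Suppose there is a $\zeta\in\supp(p)\setminus\bar\eta$. After applying an increasing map to $X$, $p$, and $q$, assume there is a $\zeta'<\zeta$ above all of $X\cap\zeta$. Obtain $p'$ from $p$ by lowering $\zeta$ to $\zeta'$. No variable of $q$ lies in $[\zeta',\zeta]$, so $q<p'<p$. Thus $D\res X\subseteq D\res(X\cup\{\zeta'\})$ jumps at $p$. By (S2) the mark of $p$ is $\zeta$, a contradiction.
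\end{proof}

\begin{lemma}\label{embedding}
Let $D$ be a scheme, and let $e:\omega_1\to\omega_1$ enumerate the limit points of a club.
\begin{enumerate}
\item If $\Lambda$ is a blank template of $D$, then $g=e\res\Lambda$ is correct. For each nonempty $n$-cut $K$ of $\Lambda$ there is a $d\in D\res n$ with $g[K]=[e\circ d]$.
\item If $d\in D\res n$, then every sufficiently large blank template $\Lambda$ has an $n$-cut $K$ with $(e\res\Lambda)[K]=[e\circ d]$.
\item If $d\in D\res n$, then the type of $e\circ d$ is the mark of $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\in D\res n$ be blank. By (S2), $D\res\bar\eta$ is cofinal among the positions below $d(\bar\eta)$, for every $\bar\eta$. By (S1), either $d(\bar\eta)$ is never a limit, or there is a fixed sequence $(d_i:i<\omega)$ in $D\res n$ such that $(d_i(\bar\eta):i<\omega)$ is increasing and cofinal in $d(\bar\eta)$ for all $\bar\eta$. The ordinals $e(0)$ and $e(\xi+1)$ have canonical cofinal $\omega$-sequences. So in both cases such sequences can be chosen in all the ordinals $e(d(\bar\eta))$ at once. This gives (3) for blank $d$. For (2), use the cut $\{q\in\Lambda:q\leq d(\bar\eta)\}$, where $\Lambda$ contains the shape of $d$.

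For (1), it remains to see that $g$ is discontinuous. Let $q\in\Lambda$ have a predecessor in $\Lambda$, and let $\pi$ be an increasing map sending $\supp(q)$ into the limit ordinals. By Lemma \ref{sups}, the supremum of $\{q'\in\Lambda:q'<\pi q\}$ is $\pi p$ for some $p\in D\res\supp(q)$, and $p<q$ because $q$ is blank. Then $q'\leq p$ for all $q'<q$ in $\Lambda$. So $g$ is correct. The second assertion of (1) follows from Lemma \ref{sups}, countable completeness, and the continuity of $e$.

Finally let $d\in D\res n$ have mark $i$. Let $\bar\eta$ consist of limit ordinals, and let $\alpha<\eta_i$ be above $\eta_0,\dots,\eta_{i-1}$. By (S2) and (S3), some blank $q(\bar\eta,\alpha)\in D\res(\bar\eta\cup\{\alpha\})$ lies below $d(\bar\eta)$ and above every element of $D\res\bar\eta$ below $d(\bar\eta)$. By (S1), one expression $q$ works for all such $\bar\eta$ and $\alpha$, and it contains $\alpha$. Let $\Lambda$ contain the shape of $q$. The instances lying below some $q(\bar\eta,\alpha)$ form a cut. Its supremum belongs to $D\res\bar\eta$ by Lemma \ref{sups}, and hence equals $d(\bar\eta)$. So $\alpha\mapsto q(\bar\eta,\alpha)$ is increasing and cofinal in $d(\bar\eta)$. This gives (2) and (3).
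\end{proof}

\begin{definition}
For $1\leq k<\omega$, let $\ell_k(\eta)=\eta+1$ if $\eta<k-1$, and let $\ell_k(\eta)=0$ otherwise.
\end{definition}

\begin{theorem}\label{canon}
Let $f_k:{}^{\omega_1}k\to\cantor$ for $1\leq k<\omega$. There is a rigid surjection $\nu:\omega_1\to\omega_1$ such that, for each $k$, the real $f_k(\ell_k[D]\circ\nu)$ is the same for all schemes $D$.
\end{theorem}

\begin{proof}
First an invariant coloring will be defined. Let $\sigma\subseteq U$ be countably infinite and closed under shifts. Consider the pairs $(a,\bar\eta)$ with $a\in\sigma\cap U_n$ and $\bar\eta\in[\omega_1]^n$. To compare $(a,\bar\eta)$ with $(a',\bar\eta')$, shift $a$ and $a'$ according to the places of $\bar\eta$ and $\bar\eta'$ in $\bar\eta\cup\bar\eta'$, and compare the results. This is a linear preorder. If its quotient has order type $\omega_1$, define $W_k(\sigma)\in{}^{\omega_1}k$ by giving the class of $(a,\bar\eta)$ the letter $\ell_k(\eta_i)$ when $a$ has type $i$, and the letter $0$ when $a$ has type $*$. This is well defined by Fact \ref{AD facts}(3). For all other $\sigma$, let $W_k(\sigma)$ be constantly $0$. Let $c(\sigma)$ code the sequence $(f_k(W_k(\sigma)):1\leq k<\omega)$. The function $c$ is invariant. Take $\mathcal F$ from Lemma \ref{club}.

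Next an increasing sequence of countable sets $\mathcal G_i$ of finitary functions on $\omega_1$ will be chosen. Each is closed under adding dummy arguments and under permuting and identifying arguments, and $\mathcal G_0$ contains the identity. Given $\mathcal G_i$, consider all maps
\begin{equation}\label{closure}
g\mapsto F\big(t_1(g[\bar K_1]),\dots,t_r(g[\bar K_r])\big),
\end{equation}
where $g$ ranges over the correct functions on some template, $F\in\mathcal F$, $t_j\in\mathcal G_i$, and $\bar K_j$ is a tuple of $n_j$-cuts of that template, with $t_j$ acting on $U_{n_j}$. Up to isomorphism of templates there are countably many such maps. Apply Lemma \ref{kunen} to each, and put the resulting function $t$ into $\mathcal G_{i+1}$. Let $\mathcal G=\bigcup_i\mathcal G_i$.

Choose a club $C$ which witnesses all these applications of Lemma \ref{kunen}. Require also that, for $t,t'\in\mathcal G$ of the same arity $r$, the truth value of $t\leq t'$ is constant on $[C]^r$, and that the type of $t\res[\omega_1]^r$ is witnessed on all of $[C]^r$. Let $e$ enumerate the limit points of $C$, and put
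$$H=\{t(e(\xi_0),\dots,e(\xi_{r-1})):t\in\mathcal G,\ \xi_0<\dots<\xi_{r-1}<\omega_1\}.$$
Give $t(e(\xi_0),\dots,e(\xi_{r-1}))$ the letter $\xi_i$ if $t$ has type $i$, and the letter $0$ if $t$ has type $*$. Two representations of one ordinal become almost everywhere equal functions after dummy arguments are added, so the letter is well defined. Let $\nu:\omega_1\to\omega_1$ be the word obtained by enumerating $H$. The letter $\xi$ occurs at $e(\xi)$. If $\xi>0$, it occurs no earlier, by the remark after Fact \ref{AD facts}. So $\nu$ is a rigid surjection.

Now let $D$ be any scheme. Define $\sigma\subseteq U$ by
$$\sigma\cap U_n=\{t([e\circ d_0],\dots,[e\circ d_{r-1}]):t\in\mathcal G,\ d_0<\dots<d_{r-1}\in D\res n\}.$$
This set is countably infinite and closed under shifts. It is also closed under $\mathcal F$. Indeed, by Lemma \ref{embedding}(2), finitely many elements of $\sigma$ can be written as $t_j(g[\bar K_j])$, where $g=e\res\Lambda$ for one blank template $\Lambda$. The function $g$ is correct and maps into $C$. So the value of (\ref{closure}) at $g$ is $t(g[\bar K])$ for some $t\in\mathcal G$ and some tuple $\bar K$ of nonempty cuts. This belongs to $\sigma$ by Lemma \ref{embedding}(1).

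For $a=t([e\circ d_0],\dots,[e\circ d_{r-1}])$, send $(a,\bar\eta)$ to $t(e(d_0(\bar\eta)),\dots,e(d_{r-1}(\bar\eta)))$. By (S1) and the choice of $C$, the comparison of two such ordinals depends only on the expressions and the relative order of the variables. So it agrees with the comparison almost everywhere, and the map is an isomorphism of the quotient order onto $H$. If $t$ has type $*$, then so does $a$. If $t$ has type $i$, composing cofinal sequences shows that $a$ has the type of $e\circ d_i$, which is the mark of $d_i$ by Lemma \ref{embedding}(3). The letter of $(a,\bar\eta)$ is then $\ell_k[D](d_i(\bar\eta))$. Since $\ell_k[D](0)=0$, it follows that $W_k(\sigma)=\ell_k[D]\circ\nu$. As $c(\sigma)$ does not depend on $D$, the theorem is proved.
\end{proof}

\section{Absorbing Words}\label{sec words}

This section defines the second map and prepares the construction of schemes.

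\begin{definition}
Products of words, and of marked words, are concatenations. The word $w^\omega$ is the product of $\omega$ copies of $w$. In a product of marked words, $0$ denotes one blank position. For a position $p$ of $w$, the segments $w[\leq p]$ and $w[>p]$ have the evident meaning. Given $u_p$ for some of the positions $p$ of $w$, let $w\langle u_p\rangle_p$ be the result of inserting $u_p$ immediately after $p$ for each of them.

In a product of marked words, positions are tagged with the number of their factor. In $w\langle u_p\rangle_p$, the position $p$ of $w$ becomes $(p)$, and the position $q$ of $u_p$ becomes $(p,q)$. Marks are unchanged.

For words $u$ and $w$, write $u\prec w$, and say that $w$ \emph{absorbs} $u$, if $uw=w$.
\end{definition}

Note that $u\prec w$ exactly when $u^\omega$ is an initial segment of $w$. So absorption persists when $w$ is extended, and $w$ absorbs finite products of words that it absorbs. The following is immediate by induction.

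\begin{fact}\label{chain}
Suppose each term of a wellordered sequence of words extends the earlier terms and absorbs their union. Then the product of the sequence is its union.
\end{fact}

\begin{definition}\label{def M}
Let $Z$ be a nonempty countable word or marked word. For $r<\omega$ and a sequence $s$ of at most $2r+1$ positions of $Z$, define $Q_{r,s}$, and declare some of its positions \emph{active}, by downward recursion on $|s|$.

If $|s|=2r+1$, let
$$Q_{r,s}=Z\cdot0\cdot Z[>s_{2r}]\cdot0.$$
The last position is active. So is each position $p$ of the first factor such that $s_{2i}<p<s_{2i+1}$ for some $i<r$.

If $|s|<2r+1$, let $Q_{r,s}=Z\langle Q_{r,s^\frown p}\rangle_{p\in Z}$. The inserted words keep their active positions, and all positions of the outer copy of $Z$ are active.

Let $Q=Z^\omega\cdot\prod_{r<\omega}Q_{r,\emptyset}$. Obtain $A(Z)$ from $Q$ by inserting $(A(Z)[\leq p])^\omega$ after each active position $p$. This is a recursion on $p$. Finally let $M(Z)=A(Z)\cdot Z$.
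\end{definition}

The words $A(Z)$ and $M(Z)$ are countable and begin with $Z^\omega$. The definition does not inspect letters or marks. So $A$ and $M$ commute with taking values, and with any map on letters that fixes $0$.

\begin{definition}\label{def R}
Let $v:\omega_1\to\omega_1$ satisfy $v(0)=0$. Let $\hat v(\beta)=v(\xi)$ if the last exponent in the Cantor normal form of $\beta$ is $\xi+1$. Let $\hat v(\beta)=0$ for all other $\beta<\omega_1$. Define
$$z_0=0^\omega,\qquad z_{\beta+1}=\big(M(z_\beta)\cdot0\cdot\hat v(\beta)\big)^\omega,\qquad z^-_\lambda=\bigcup_{\beta<\lambda}z_\beta,\qquad z_\lambda=(z_\lambda^-)^\omega,$$
where $\lambda$ is a limit. Let $R(v)=\bigcup_{\beta<\omega_1}z_\beta$.
\end{definition}

\begin{fact}\label{R facts}
In the notation of Definition \ref{def R}:
\begin{enumerate}
\item $R(\id)$ is a rigid surjection of $\omega_1$ onto $\omega_1$, and $R(v)=v\circ R(\id)$.
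\item If $\hat v(\gamma)=0$, then $\hat v(\gamma+\beta)=\hat v(\beta)$ for all $\beta$.
\item Each $z_\beta$ absorbs $0$. The product of the $z_\beta$ along a cofinal subset of a limit $\lambda$ is $z^-_\lambda$.
\end{enumerate}
\end{fact}

\begin{proof}
In $R(\id)$, a letter $\xi>0$ first appears at step $\beta=\omega^{\xi+1}$. The equation in (1) holds because all the operations commute with $v$. For (2), if $\beta>0$, then $\beta$ and $\gamma+\beta$ have the same last exponent. For (3), use $z_\beta\prec z_{\beta+1}$, $z_\lambda^-\prec z_\lambda$, and Fact \ref{chain}.
\end{proof}

\begin{definition}
A marked word $w$ is \emph{tidy over} a finite set $S$ of variables if the following hold for all finite $X'\supseteq X\supseteq S$. The set $w\res X$ is cofinal in $w\res X'$. The inclusion $w\res X\subseteq w\res X'$ jumps at $p$ if and only if the mark of $p$ is a variable at which $X\subseteq X'$ jumps.

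For $-1\leq\alpha<\varepsilon<\omega_1$, regard the interval $(\alpha,\varepsilon]$ of variables as a marked word in which each position is its own mark. Here and below, $-1$ is ignored when it is listed in a set of variables.
\end{definition}

\begin{lemma}\label{tidy}
\begin{enumerate}
\item A marked word with no variables is tidy over $\emptyset$, and $(\alpha,\varepsilon]$ is tidy over $\{\alpha,\varepsilon\}$.
\item A product of at most $\omega$ factors, each tidy over $S$, is tidy over $S$.
\item If $w$ is tidy over $S$, then $w[\leq p]$ and $w[>p]$ are tidy over $S\cup\supp(p)$.
\item If $w$ is tidy over $S$ and each $u_p$ is tidy over $S\cup\supp(p)$, then $w\langle u_p\rangle_p$ is tidy over $S$.
\item If $Z$ is tidy over $S$, then so are $A(Z)$ and $M(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (3) are immediate. In (2), the cofinality requirement ensures that a new position of one factor cannot cause a jump in another.

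For (4), the restriction to $X$ consists of the $p\in w\res X$, each followed by $u_p\res X$. For these $p$, $u_p\res X$ is cofinal in $u_p\res X'$. So there is a jump at $(p)$ exactly when $w\res X\subseteq w\res X'$ jumps at $p$, and there is a jump at $(p,q)$ exactly when $u_p\res X\subseteq u_p\res X'$ jumps at $q$. Cofinality is inherited from $w$ and the $u_p$.

For (5), items (2)--(4) show that $Q_{r,s}$ is tidy over $S$ together with the supports of the entries of $s$. So $Q$ is tidy over $S$. By induction on $p\in Q$, the same items show that $A(Z)[\leq p]$ is tidy over $S\cup\supp(p)$. Now apply (4) and (2).
\end{proof}

The last ingredient is a uniform system of cofinal sequences. Let $y$ be a real, and let $(\iota_\eta:\eta<\omega_1)$ enumerate the countable Silver indiscernibles of $L[y]$. Put $\iota_{-1}=0$. A finite set $S$ \emph{supports} an element of $L[y]$ if that element is definable in $L[y]$ from $y$, the $\iota_\eta$ for $\eta\in S$, and uncountable indiscernibles. An increasing $\pi:\omega_1\to\omega_1$ induces an elementary $\tilde\pi:L[y]\to L[y]$ which sends $\iota_\eta$ to $\iota_{\pi(\eta)}$ and fixes the uncountable indiscernibles. Put $\pi(-1)=-1$.

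\begin{fact}\label{ladders}
For each $\delta\geq-1$ there is an increasing sequence $(\theta_n(\delta):n<\omega)$, above $\iota_\delta$ and cofinal in $\iota_{\delta+1}$, whose terms are supported by $\{\delta\}$. Each countable limit ordinal $\beta$ can be assigned one of the following, where $S$ ranges over the supports of $\beta$.

\noindent(a) An increasing cofinal sequence $(\beta[n]:n<\omega)$ in $\beta$ whose terms are supported by $S$.

\noindent(b) An $\varepsilon\in S$ with $\iota_\varepsilon\leq\beta$, and a lexicographically increasing cofinal family $(\beta[\delta,n]:-1\leq\delta<\varepsilon,\ n<\omega)$ in $\beta$, where $\beta[\delta,n]$ is supported by $S\cup\{\delta\}$.

These assignments commute with every $\tilde\pi$. That is, the case is preserved, $\tilde\pi\beta$ is assigned $\pi(\varepsilon)$ in case (b), $\tilde\pi(\theta_n(\delta))=\theta_n(\pi\delta)$, $\tilde\pi(\beta[n])=(\tilde\pi\beta)[n]$, and $\tilde\pi(\beta[\delta,n])=(\tilde\pi\beta)[\pi\delta,n]$.
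\end{fact}

\begin{proof}
List as $\tau_0,\tau_1,\dots$ the Skolem terms of $L[y]$ with some arguments filled from the first $\omega$ uncountable indiscernibles, beginning with the identity. If $\kappa$ is an infinite regular cardinal of $L[y]$ and $\iota_\delta<\kappa\leq\iota_{\delta+1}$, put
$$\kappa_n=\sup\{\tau_i(\bar\alpha)+1:i\leq n,\ \bar\alpha\leq\iota_\delta,\ \tau_i(\bar\alpha)\in\kappa\}+n.$$
By regularity $\kappa_n<\kappa$. Remarkability says that an ordinal term whose value is below an indiscernible does not depend on its arguments from that indiscernible on. It implies that the $\kappa_n$ are cofinal in $\kappa$.

If $\kappa=\iota_{\delta+1}$, remarkability also removes $\kappa$ from the definition of $\kappa_n$. Let $\theta_n(\delta)$ be this ordinal. If $\kappa<\iota_{\delta+1}$, remarkability shows that $\delta$ is $-1$ or belongs to every support of $\kappa$, and that $\iota_{\pi(\delta)}<\tilde\pi\kappa<\iota_{\pi(\delta)+1}$.

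Given $\beta$, let $\kappa$ be its cofinality in $L[y]$, and let $h:\kappa\to\beta$ be the $L[y]$-least increasing cofinal map. If $\kappa$ is not an indiscernible, put $\beta[n]=h(\kappa_n)$. If $\kappa=\iota_\varepsilon$, put $\beta[\delta,n]=h(\theta_n(\delta))$. In this case $\varepsilon\in S$, since an indiscernible is not definable from the others. The commutation follows from elementarity.
\end{proof}

\section{The Word $R(v)$ Is Described by a Scheme}\label{sec present}

\begin{theorem}\label{present}
Let $2\leq k<\omega$ and let $v:\omega_1\to k$ be a rigid surjection. There is a marked word $D$ which satisfies (S1) and (S2), begins with a blank position, and has $\ell_k[D]=R(v)$.
\end{theorem}

\begin{proof}
Write $m=k-1$ and $\ell=\ell_k$. All values are taken with respect to $\ell$, and $z_\beta$ is as in Definition \ref{def R}. By Fact \ref{AD facts}(1), and by coding finitely many countable parameters into the real, there is a $y$ such that $\hat v\in L[y]$ is supported by $\emptyset$. Use Fact \ref{ladders} for this $y$. Then $\hat v(\tilde\pi\beta)=\hat v(\beta)$ for all $\pi$ and $\beta$.

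For $\eta<m$, let $q_\eta$ be least with $\hat v(q_\eta)=\eta+1$. These ordinals increase with $\eta$ by rigidity, and they are below $\iota_0$. For $\eta\geq m$, let $q_\eta=\iota_\eta$. Let $q_\eta^+=q_\eta$ if $\eta$ is a limit, and $q^+_\eta=q_\eta+1$ otherwise. Each $q_\eta$ is an infinite power of $\omega$, and
\begin{equation}\label{q facts}
\hat v(q_\eta)=\ell(\eta),\qquad \hat v(q_\eta^++\beta)=\hat v(\beta),\qquad q_\eta^++q_{\eta+1}=q_{\eta+1}.
\end{equation}

By recursion on $\eta\geq-1$, a marked word $B_\eta$ will be constructed so that
\begin{equation}\label{goal}
B_\eta\text{ is tidy over }\{\eta\}\quad\text{and}\quad\ell[B_\eta]=M(z_{q_{\eta+1}})\cdot0.
\end{equation}
Its last position will contain no variables. The word $M(z_{q_0})\cdot0$ consists of zeros, so let $B_{-1}$ be a blank word of that length with no variables.

Fix $\eta\geq0$, and suppose $B_\delta$ has been constructed for all $\delta<\eta$. For $0\leq\varepsilon\leq\eta$, let
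$$P_\varepsilon=B_{-1}\cdot(-1,\varepsilon]\langle B_\delta\rangle_{\delta<\varepsilon},\qquad x_\varepsilon=\ell[P_\varepsilon].$$
Induction on $\varepsilon$ gives
\begin{equation}\label{x facts}
x_\varepsilon=\begin{cases}\ell[B_{\varepsilon-1}]\cdot\ell(\varepsilon)&\text{if $\varepsilon$ is not a limit,}\\ z^-_{q_\varepsilon}\cdot0&\text{if $\varepsilon$ is a limit,}\end{cases}\qquad\text{and}\qquad (x_\varepsilon)^\omega=z_{q_\varepsilon^+}.
\end{equation}
At a successor step this holds because $\ell[B_{\varepsilon-1}]$ extends $(x_{\varepsilon-1})^\omega$ and so absorbs $x_{\varepsilon-1}$. Call a word \emph{negligible} if it is a finite product of the words $0$ and $x_\varepsilon$ for $\varepsilon\leq\eta$. Every word extending $z_{q_\eta^+}$ absorbs every negligible word.

\medskip
\noindent(Step I: products over variables.) Suppose $-1\leq\alpha<\varepsilon\leq\eta$, and $W_\delta$ is tidy over $S\cup\{\delta\}$ for $\alpha<\delta<\varepsilon$. Put
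$$I_{\alpha<\delta<\varepsilon}\,W_\delta=B_\alpha\cdot(\alpha,\varepsilon]\langle W_\delta\cdot B_\delta\rangle_{\delta<\varepsilon}.$$
This is tidy over $S\cup\{\alpha,\varepsilon\}$. A position $\delta$ of the interval which is not a limit is preceded by $B_{\delta-1}$, and together they have value $x_\delta$. A limit position has value $0$. So the value of the whole is the product of the $\ell[W_\delta]$, with a negligible word before each factor and one at the end.

Next suppose $W(\bar\delta)$ is tidy over $S\cup\bar\delta$ for each $\bar\delta\in[\eta]^r$. With $\delta_{-1}=-1$, extend $W$ to shorter tuples by
$$W(\delta_0,\dots,\delta_{i-1})=I_{\delta_{i-1}<\delta<\eta}\,W(\delta_0,\dots,\delta_{i-1},\delta),$$
and let $\Rep_r(W)=W(\emptyset)$. This is tidy over $S\cup\{\eta\}$. In each of the nested products, only finitely many $\delta$ fail to extend to a member of $[\eta]^r$. So the value of $\Rep_r(W)$ is the lexicographic product of the $\ell[W(\bar\delta)]$ for $\bar\delta\in[\eta]^r$, again with a negligible word before each factor and one at the end. If $r>\eta$, this value is negligible.

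\medskip
\noindent(Step II: writing a prescribed letter.) Let $G$ be tidy over a set $S$ containing $\eta$, and let $r<m$. Two marked words $\Step_r(G)$ and $\Test_r(G)$, both tidy over $S$, will be defined. The value of $\Test_r(G)$ will be negligible if $r>\eta$. If $r\leq\eta$ and $z=\ell[G]$ extends $z_{q_\eta^+}$, then the following will hold.

\noindent(i) $\Step_r(G)$ has value $(M(z)\cdot0\cdot\ell(r))^\omega$.

\noindent(ii) The value of $\Test_r(G)$ is a word $u$ with $z\prec u\prec M(z)$, followed by a negligible word.

Let $Z=P_\eta\cdot G$ and $A=A(Z)$. Inside the factor $P_\eta$, let $h_\delta$ be the position $\delta$ of the interval, for $0\leq\delta\leq\eta$. Let $p_\delta$ be the last position of $B_\delta$, for $-1\leq\delta<\eta$. So $h_{\delta+1}$ immediately follows $p_\delta$. For $\bar\delta\in[\eta]^r$, let
$$s(\bar\delta)=(p_{-1},h_{\delta_0},p_{\delta_0},\dots,h_{\delta_{r-1}},p_{\delta_{r-1}}).$$
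Let $Y(\bar\delta)$ be the initial segment of $A$ which ends with the last position of $Q_{r,s(\bar\delta)}$. Let $Y'(\bar\delta)$ be the final segment of $Y(\bar\delta)$ which begins with the first position of $Q_{r,s(\bar\delta)}$. Thus $Y'(\bar\delta)$ is $Q_{r,s(\bar\delta)}$ with the insertions of Definition \ref{def M} made at all active positions except the last. By Lemma \ref{tidy}, both words are tidy over $S\cup\bar\delta$. Define
$$\Step_r(G)=A\cdot(\Rep_r(Y')\cdot A)^\omega,\qquad\Test_r(G)=\Rep_r(Y).$$

Now assume $r\leq\eta$ and that $z$ extends $z_{q_\eta^+}$. Then $\ell[Z]=z$. Let $a=\ell[A]=A(z)$ and $u(\bar\delta)=\ell[Y(\bar\delta)]$. These words begin with $z^\omega$.

The first claim is that if $J$ is a nonempty lexicographic initial segment of $[\eta]^r$, then $u_J=\bigcup_{\bar\delta\in J}u(\bar\delta)$ is absorbed by $a$ and by $u(\bar\delta')$ for each $\bar\delta'\notin J$. If $J$ has a last element, then $u_J$ ends at an active position, and $(u_J)^\omega$ is inserted there. Otherwise there is an $i<r$ such that, along $J$, the coordinates $\delta_0,\dots,\delta_{i-1}$ are eventually constant and $\delta_i$ approaches a limit ordinal $\lambda\leq\eta$ from below. Let $s'$ be the eventual value of the first $2i+1$ entries of $s(\bar\delta)$. In $Z$ one has $h_\lambda=\sup_{\delta<\lambda}h_\delta$. So the next position of $A$ after $u_J$ is the copy of $h_\lambda$ in the outer copy of $Z$ in $Q_{r,s'}$. It is active and has value $\ell(\lambda)=0$. Hence $a$ and the later $u(\bar\delta')$ begin with $(u_J\cdot0)^\omega=(u_J)^\omega$. This proves the claim.

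By the claim, Fact \ref{chain}, and Step I, statement (ii) holds with $u=u_{[\eta]^r}$.

Next the values of the $Y'(\bar\delta)$ will be computed. The first factor of $Q_{r,s(\bar\delta)}$ has an active position exactly when $\delta_i>\delta_{i-1}+1$ for some $i<r$. This fails only for the first tuple $\bar\delta=(0,\dots,r-1)$. Since
$$x_r\cdot z=z=x_r\cdot\ell[Z[>h_r]],$$
left cancellation gives $\ell[Z[>p_{r-1}]]=\ell(r)\cdot z$. So for the first tuple,
$$\ell[Y'(\bar\delta)]=z\cdot0\cdot\ell(r)\cdot z\cdot0.$$
For any other tuple, the first active position of $Q_{r,s(\bar\delta)}$ is the copy $h$ of some $h_\varepsilon$ in the first factor. Let $w=\ell[A[\leq h]]$. Then $\ell[Y'(\bar\delta)]=x_\varepsilon w^\omega w'$ and $u(\bar\delta)=ww^\omega w'$ for one word $w'$. Both equal $w^\omega w'$, so $\ell[Y'(\bar\delta)]=u(\bar\delta)$.

By Step I and the claim, in the value of $\Rep_r(Y')\cdot A$ everything between the first tuple's factor and $a$ is absorbed by $a$. So is $z\cdot0$. The value is therefore $z\cdot0\cdot\ell(r)\cdot a$. Hence $\Step_r(G)$ has value
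$$a\cdot(z\cdot0\cdot\ell(r)\cdot a)^\omega=(a\cdot z\cdot0\cdot\ell(r))^\omega,$$
which is (i).

\medskip
\noindent(Step III: following the recursion.) For $\beta<\iota_{\eta+1}$, define $G(\eta,\beta)$ by recursion on $\beta$. Let $G(\eta,0)=(P_\eta)^\omega$ and
$$G(\eta,\beta+1)=\begin{cases}\big(M(G(\eta,\beta))\cdot0\cdot0\big)^\omega&\text{if }\hat v(\beta)=0,\\ \Step_r(G(\eta,\beta))&\text{if }\hat v(\beta)=r+1.\end{cases}$$
For a limit $\beta$, in cases (a) and (b) of Fact \ref{ladders} respectively, let $G(\eta,\beta)$ be
$$\Big(\prod_{n<\omega}G(\eta,\beta[n])\Big)^\omega\qquad\text{or}\qquad\Big(\prod_{n<\omega}G(\eta,\beta[-1,n])\ \cdot\ I_{-1<\delta<\varepsilon}\prod_{n<\omega}G(\eta,\beta[\delta,n])\Big)^\omega.$$
In case (b), $\varepsilon\leq\eta$ because $\iota_\varepsilon\leq\beta$. By induction, $G(\eta,\beta)$ is tidy over $S\cup\{\eta\}$ whenever $S$ supports $\beta$. Moreover,
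\begin{equation}\label{G value}
\ell[G(\eta,\beta)]=z_{q_\eta^++\beta}\quad\text{for }\beta<q_{\eta+1}.
\end{equation}
For $\beta=0$ this is (\ref{x facts}). The successor step follows from (\ref{q facts}) and (i), since $\hat v(\beta)=r+1$ and $\beta<q_{\eta+1}$ imply $r\leq\eta$. The limit step follows from Fact \ref{R facts}(3) and Step I. The negligible word at the end of the inner product is absorbed by the next copy in the $\omega$-th power.

\medskip
\noindent(Step IV: the word $B_\eta$.) For $r<m-1$ fix, independently of $\eta$, an increasing sequence $(\gamma_{r,n}:n<\omega)$ above $q_r$ and cofinal in $q_{r+1}$. Its terms are below $\iota_0$, so they are supported by $\emptyset$. Let $\gamma_{m-1,n}=\theta_n(\eta)$. Define
$$E_\eta=\prod_{n<\omega}\ \prod_{r<m}\Test_r(G(\eta,\gamma_{r,n})),\qquad B_\eta=M((E_\eta)^\omega)\cdot0.$$
The word $B_\eta$ is tidy over $\{\eta\}$.

Let $r^*=\min\{\eta,m-1\}$, so that $\sup_n\gamma_{r^*,n}=q_{\eta+1}$. The factors with $r>r^*$ have negligible values. For $r\leq r^*$, write $\beta=q_\eta^++\gamma_{r,n}$. By (\ref{G value}) and (ii), the value of the factor is a word $u_{r,n}$ with $z_\beta\prec u_{r,n}\prec z_{\beta+1}$, followed by a negligible word. The ordinals $\gamma_{r,n}$ increase with $r$ and with $n$. So the product over $r$ has value $u_{r^*,n}$ followed by a negligible word. By Fact \ref{chain} and (\ref{q facts}),
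$$\ell[E_\eta]=\bigcup_{n<\omega}u_{r^*,n}=z^-_{q_{\eta+1}}.$$
This proves (\ref{goal}) and completes the recursion.

\medskip
Let $D$ be $B_{-1}$ followed by the marked word of all variables, with $B_\eta$ inserted after each $\eta$. Its value is $\bigcup_\eta x_\eta=R(v)$ by (\ref{x facts}). The proof of Lemma \ref{tidy}(2) and (4) shows that $D$ satisfies (S2).

It remains to check (S1). The computations of values distinguished successor variables from limits, and compared variables with $r$ and $m$. The definitions of the marked words did neither. They use only the order of variables and positions, the fixed word $B_{-1}$, the values $\hat v(\beta)$, the constants $\gamma_{r,n}$ for $r<m-1$, and the sequences of Fact \ref{ladders}. All of these are respected by $\pi$ and $\tilde\pi$, for any increasing $\pi:\omega_1\to\omega_1$. Also $\beta<\iota_{\eta+1}$ implies $\tilde\pi\beta<\iota_{\pi(\eta)+1}$, by remarkability. So induction along the construction gives
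$$p\in G(\eta,\beta)\Leftrightarrow\pi p\in G(\pi\eta,\tilde\pi\beta),\qquad p\in B_\eta\Leftrightarrow\pi p\in B_{\pi\eta},$$
with $\pi$ preserving order and commuting with marks. This yields (S1).
\end{proof}

\section{$\PP(\omega_1)$ Has the J\'onsson Property}\label{sec main}

\begin{theorem}\label{dual}
$(\mathsf{ZF+AD^+})$ Let $f_k:{}^{\omega_1}k\to\cantor$ for $1\leq k<\omega$. There is a rigid surjection $\rho:\omega_1\to\omega_1$ such that, for each $k$, the real $f_k(v\circ\rho)$ is the same for all rigid surjections $v:\omega_1\to k$.
\end{theorem}

\begin{proof}
The set $\PP(\omega_1)$ belongs to $L(\bbR)$ and is a surjective image of $\bbR$ there. So the sequence of colorings belongs to $L(A,\bbR)$ for some $A\subseteq\bbR$. This model satisfies $\mathsf{AD^+}$, and it satisfies $\mathsf{DC}$ because $\mathsf{AD^+}$ includes $\mathsf{DC}_\bbR$. Hence $\mathsf{DC}$ may be assumed.

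Take $\nu$ from Theorem \ref{canon}. Obtain $\rho_0$ from $R(\id)$ by inserting the letter $0$ after every position. Then $\rho=\rho_0\circ\nu$ is a rigid surjection. The case $k=1$ is trivial. Let $k\geq2$ and let $v:\omega_1\to k$ be a rigid surjection. Insert one blank position after every position of the marked word given by Theorem \ref{present}. This preserves (S1) and (S2) and ensures (S3). So the result is a scheme $D_v$, and $\ell_k[D_v]=v\circ\rho_0$ by Fact \ref{R facts}(1). Therefore $f_k(v\circ\rho)=f_k(\ell_k[D_v]\circ\nu)$, which does not depend on $v$.
\end{proof}

\begin{theorem}\label{finite}
$(\mathsf{ZF+AD^+})$ Let $X$ be $\PP(\omega_1)$ or $[\omega_1]^{<\omega_1}$, and let $f:{}^{<\omega}X\to\cantor$. There is a $Y\subseteq X$ with $Y\approx X$ such that $f[{}^nY]$ is finite for every $n$. For $X=\PP(\omega_1)$, the set $Y$ can be taken to be a complete subalgebra isomorphic to $\PP(\omega_1)$.
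\end{theorem}

\begin{proof}
Let $X=\PP(\omega_1)$. For $w\in{}^{\omega_1}k$, let $f_k(w)$ code the countable family of reals
$$f(w^{-1}[a_0],\dots,w^{-1}[a_{n-1}]),\qquad n<\omega,\quad a_0,\dots,a_{n-1}\subseteq k.$$
Take $\rho$ from Theorem \ref{dual}, and let $Y=\{\rho^{-1}[A]:A\subseteq\omega_1\}$. Given $A_0,\dots,A_{n-1}\subseteq\omega_1$, let $v:\omega_1\to k$ be the rigid surjection whose fibers are the atoms of the algebra they generate. Then $k\leq2^n$ and $A_i=v^{-1}[a_i]$ for some $a_i\subseteq k$. The value $f(\rho^{-1}[A_0],\dots,\rho^{-1}[A_{n-1}])$ depends only on $k$ and $(a_i:i<n)$. So $f[{}^nY]$ is finite.

Now let $X=[\omega_1]^{<\omega_1}$, regarded as the set of countable subsets of $\omega_1$. With $\min\emptyset=0$, define $f'$ on tuples of even length from $\PP(\omega_1)$ by
$$f'(A_0,A_0',\dots,A_{n-1},A'_{n-1})=f(A_0\cap\min A_0',\dots,A_{n-1}\cap\min A'_{n-1}),$$
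and let $f'$ be constant on the other tuples. Take $\rho$ for $f'$ as above. For countable $A$, let $\delta_A$ be the least ordinal greater than all its members, and put
$$\Psi(A)=\rho^{-1}[A]\cap\min\rho^{-1}[\{\delta_A\}].$$
By rigidity, $\xi\in A$ if and only if $\min\rho^{-1}[\{\xi\}]\in\Psi(A)$. So $\Psi:X\to X$ is injective, and $Y=\Psi[X]$ is as required.
\end{proof}

\begin{theorem}\label{jonsson}
$(\mathsf{ZF+AD^+})$ $\PP(\omega_1)$ and $[\omega_1]^{<\omega_1}$ have the J\'onsson property.
\end{theorem}

\begin{proof}
Let $X$ be either set and let $f:[X]^{<\omega}_=\to X$. Apply Theorem \ref{finite} to the map sending an injective tuple $\bar A$ to the characteristic function of $f(\bar A)\cap\omega$, extended by a constant to the other tuples. For the resulting $Y$, the members of $f[[Y]_=^{<\omega}]$ have only countably many traces on $\omega$. So $f[[Y]^{<\omega}_=]\neq X$.
\end{proof}

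\begin{theorem}\label{pairs}
$(\mathsf{ZF+AD^+})$ Every coloring of the two-element subsets of $\PP(\omega_1)$ by reals has a homogeneous set in bijection with $\PP(\omega_1)$.
\end{theorem}

\begin{proof}
Let $f$ be the coloring. For a surjection $w:\omega_1\to4$, put $f_4(w)=f(\{w^{-1}[\{1,3\}],w^{-1}[\{1,2\}]\})$. Take $\rho$ from Theorem \ref{dual}, with the remaining values of the colorings constant. Define an injection of $\PP(\omega_1)$ into itself by
$$\Psi(A)=\{1\}\cup\{2\cdot\xi+2:\xi\in A\}\cup\{2\cdot\xi+3:\xi\notin A\}.$$
Suppose $A\neq B$ and $\xi=\min(A\triangle B)\in B$. The algebra generated by $\Psi(A)$ and $\Psi(B)$ has four atoms. Their least elements are $0$, $1$, $2\cdot\xi+2$, and $2\cdot\xi+3$. If $v$ is the corresponding rigid surjection, then $\Psi(A)=v^{-1}[\{1,3\}]$ and $\Psi(B)=v^{-1}[\{1,2\}]$. So the pair $\{\rho^{-1}[\Psi(A)],\rho^{-1}[\Psi(B)]\}$ has color $f_4(v\circ\rho)$, which does not depend on $A$ and $B$.
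\end{proof}

\begin{remark}
Theorem \ref{pairs} fails for triples, even with two colors. For $A<B<C$ in the lexicographic order, color $\{A,B,C\}$ according to whether $\min(A\triangle B)<\min(B\triangle C)$. If this always holds in $Y$, then $\min(A\triangle B)$, for $A<B$ in $Y$, depends only on $A$ and is injective in $A$. The other color is symmetric. So every homogeneous set is wellorderable, and $\PP(\omega_1)$ is not.
\end{remark}

\section{Conclusion}\label{conclusion}

Several problems remain.

\begin{question}
Under $\mathsf{AD}^+$, is $\PP(\omega_2)$ J\'onsson? Is $\PP(\kappa)$ J\'onsson for every infinite $\kappa<\Theta$?
\end{question}

\begin{question}
Beyond $\mathsf{AD+DC}$, the proof uses $\mathsf{AD^+}$ only to reduce Lemma \ref{club} to Suslin and co-Suslin sets. Is Theorem \ref{dual} provable in $\mathsf{ZF+AD}$?
\end{question}

\begin{question}
Does Theorem \ref{dual} extend to colorings of the partitions of $\omega_1$ into $\omega$ many, or $\omega_1$ many, pieces?
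\end{question}

\begin{question}
By the proof of Theorem \ref{finite}, for each $n$ there is a least integer $d$ such that every coloring of the $n$-element subsets of $\PP(\omega_1)$ by reals takes at most $d$ values on some set in bijection with $\PP(\omega_1)$. It is $1$ for $n=2$. What is it for $n\geq3$?
\end{question}

\end{document}
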